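\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}

\title{A short proof of the non-equilibrium fluctuations\\ for SEP($\alpha$) with open boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Franceschini, Gon\c calves, Jara and Salvador derived the non-equilibrium density fluctuations of the partial exclusion process SEP($\alpha$) coupled to reservoirs of strength $N^{-\theta}$. We give a short proof of their theorem, for all $\alpha\in\mathbb N$ and $\theta\in\mathbb R$, under weaker assumptions on the initial state. The proof uses no pointwise correlation estimate, no replacement lemma and no prior knowledge of the hydrodynamic limit. Its probabilistic estimates are three applications of Dynkin's formula.
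\end{abstract}

\section{Introduction}

A particle system placed between two reservoirs of different densities carries a current and develops long-range correlations. One of the simplest examples is the partial exclusion process SEP($\alpha$), in which particles jump symmetrically on $\{1,\dots,N-1\}$ and each site holds at most $\alpha$ of them. If the reservoirs act at rates of order $N^{-\theta}$, the density follows the heat equation, with Dirichlet, Robin or Neumann boundary conditions for $\theta<1$, $\theta=1$ or $\theta>1$ respectively \cite{FGS}. This article concerns the corresponding central limit theorem.

For $\alpha=1$, the non-equilibrium fluctuations were obtained in \cite{LMO} for $\theta=0$, in \cite{FGN} for $\theta=1$ and in \cite{GJMN} for $\theta\ge0$. Franceschini, Gon\c calves, Jara and Salvador \cite{FGJS} treated all $\alpha$ and all real $\theta$. Their proof rests on pointwise bounds for the two-point correlations, which come from occupation times of two-dimensional random walks, maximum principles and heat kernel estimates. It also needs the hydrodynamic limit and a replacement lemma proved by the entropy method.

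The work closest to this one is that of Da Cunha \cite{DC}, on an exclusion process with energy which contains SEP($1$), for $\theta\geq0$. He showed that the correlation estimates can be traded for a variance bound that is assumed at time zero and propagated by the dynamics. We use this idea (assumption (A2) and Lemma \ref{var}) and claim no novelty for it. To identify the limit, \cite{DC} proves a local equilibrium replacement lemma, uniform up to the boundary, from a spectral gap estimate and the equivalence of ensembles. In another direction, Dello Schiavo, Portinale and Sau \cite{DPS} avoid replacement lemmas by means of duality and heat kernel estimates. They obtain stationary fluctuations in Lipschitz domains, without tightness in path space.

We show that for SEP($\alpha$) the local equilibrium step can be removed as well, because the variance bound already identifies the noise. The only nonlinear term in the quadratic variation is the product $\bar\eta(x)\bar\eta(x+1)$ of neighbouring centred occupation variables. We apply Dynkin's formula to a quadratic form with kernel $(y-x-1)^+$. This kernel vanishes wherever two particles interact, and its second difference is the indicator of $y=x+1$. The product therefore appears as the drift, and every other term is $O(N^{-1/2})$. The diagonal $x=y$, which is the source of the difficulty for $\alpha\ge2$ in \cite{FGJS}, never enters.

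Two further choices handle the boundary for all $\theta$ at once. We sample test functions at $(x-1)/(N-2)$ instead of $x/N$, which removes the diverging boundary terms of the regime $\theta<0$. The remaining boundary terms are then controlled by a single resolvent estimate.

These devices have classical ancestors. The kernel argument is a discrete Tanaka formula, and Dynkin's formula is applied to quadratic fields of the exclusion process in \cite{Jara}, among other places. The resolvent decomposition is that of Kipnis and Varadhan \cite{KV}; see \cite{EFX} for another version out of equilibrium. The general scheme is that of Holley and Stroock \cite{HS}.

In summary, we prove Theorems 2.3 and 2.4 of \cite{FGJS} using two of their six hypotheses and no regularity of the initial profile. Their pointwise correlation bounds, which are of independent interest, are neither used nor recovered. Section \ref{s2} contains the model and the statements. Section \ref{s3} derives the theorems from four auxiliary estimates, which are proved in Section \ref{s4}.

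\section{The model and statement of results}\label{s2}

\subsection{The model}

Fix $\alpha\in\mathbb N$, $\theta\in\mathbb R$, $T>0$ and, for $j\in\{\ell,r\}$, constants $\lambda^j>0$ and $\rho^j\in(0,\alpha)$. For $N\ge3$ let $\Lambda_N=\{1,\dots,N-1\}$. Its endpoints are $x^\ell=1$ and $x^r=N-1$, and those of $[0,1]$ are $u^\ell=0$ and $u^r=1$. The generator of the SEP($\alpha$) on $\{0,\dots,\alpha\}^{\Lambda_N}$ is
\begin{align*}
\mathcal L_NF(\eta)={}&\sum_{x,y\in\Lambda_N,\,|x-y|=1}\eta(x)(\alpha-\eta(y))\,[F(\eta-\delta_x+\delta_y)-F(\eta)]\\
&+\sum_{j}\frac{\lambda^j}{N^\theta}\,\rho^j(\alpha-\eta(x^j))\,[F(\eta+\delta_{x^j})-F(\eta)]\\
&+\sum_{j}\frac{\lambda^j}{N^\theta}\,(\alpha-\rho^j)\eta(x^j)\,[F(\eta-\delta_{x^j})-F(\eta)],
\end{align*}
where $\delta_x$ is a single particle at $x$. We write $\eta_t$ for the chain with the accelerated generator $N^2\mathcal L_N$ and initial law $\mu^N$, and we set
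\[
\kappa_N^j=\lambda^jN^{1-\theta},\qquad q(a,b)=a(\alpha-b)+b(\alpha-a),\qquad \chi_\alpha(a)=a(\alpha-a).
\]
Note that $0\le q\le\alpha^2$ on $[0,\alpha]^2$ and that $q(a,a)=2\chi_\alpha(a)$. The constants in $\lesssim$ and $O(\cdot)$ may depend on the fixed parameters and on the test function, but not on $N$, on sites or on times in $[0,T]$.

\subsection{The hydrodynamic equation}

Let $A=\alpha\partial_u^2$ be the self-adjoint operator on $L^2[0,1]$ with boundary conditions
\begin{equation}\label{bc}
\begin{cases}
f(0)=f(1)=0,&\theta<1,\\
f'(0)=\lambda^\ell f(0),\quad f'(1)=-\lambda^rf(1),&\theta=1,\\
f'(0)=f'(1)=0,&\theta>1.
\end{cases}
\end{equation}
By Sturm--Liouville theory it has an orthonormal basis of smooth eigenfunctions $\psi_k$, with $A\psi_k=-\omega_k\psi_k$ and $\omega_k\ge0$. Put $S_t=e^{tA}$. Let $m$ be an affine function such that, for each $j$, the function $m-\rho^j$ satisfies \eqref{bc} at $u^j$. Given a measurable $\gamma:[0,1]\to[0,\alpha]$, the solution of the hydrodynamic equation is
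\[
\rho_t=m+S_t(\gamma-m).
\]
That is, $\partial_t\rho_t=\alpha\partial_u^2\rho_t$, $\rho_0=\gamma$, and $\rho_t-\rho^j$ satisfies \eqref{bc} at $u^j$ for $t>0$. For $\theta\le1$ the function $m$ is unique. For $\theta>1$ it is an arbitrary constant, on which $\rho_t$ does not depend.

\subsection{Non-equilibrium fluctuations}

\subsubsection{The space of test functions}

Let $\cS$ be the space of those $f\in C^\infty[0,1]$ for which every $f^{(2n)}$, $n\ge0$, satisfies \eqref{bc}. It is a closed subspace of $C^\infty[0,1]$, hence a nuclear Fr\'echet space. By Sobolev's inequality, its topology is also generated by the seminorms $\|A^nf\|_{L^2}$, $n\ge0$. The semigroup $S_t$ preserves $\cS$ and contracts these seminorms, and the eigenfunction expansion of any $f\in\cS$ converges in $\cS$.

For $\theta\ge0$ this is the space used in \cite{FGJS}. For $\theta<0$ that article uses the subspace $\cS_\flat\subset\cS$ of functions that vanish at $0$ and $1$ together with all their derivatives. We work on $\cS$ and restrict to $\cS_\flat$ at the end.

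\subsubsection{The discrete profile and the density fluctuation field}

For $g,h:\Lambda_N\to\mathbb R$ let $\langle g,h\rangle_N=N^{-1}\sum_xg(x)h(x)$, with norm $\|\cdot\|_N$. Define
\[
\rho^N_t(x)=\E[\eta_t(x)],\qquad\bar\eta_t=\eta_t-\rho_t^N,\qquad Y_t^N(g)=\frac1{\sqrt N}\sum_{x\in\Lambda_N}g(x)\bar\eta_t(x).
\]
For a function $f$ on $[0,1]$, $Y_t^N(f)$ stands for $Y_t^N(g)$ with $g(x)=f(x/N)$. Let $\mathbb Q_N$ be the law of $Y^N$ on the Skorohod space $D([0,T],\cS')$.

\subsubsection{Main results}

We make two assumptions on the initial laws.
\begin{itemize}
\item[(A1)] There is a measurable $\gamma:[0,1]\to[0,\alpha]$ such that $N^{-1}\sum_x\rho_0^N(x)G(x/N)\to\int_0^1\gamma G\,du$ for all continuous $G$.
\item[(A2)] There is a constant $K$, which we take at least $\alpha/2$, such that $\E[Y_0^N(g)^2]\le K\|g\|_N^2$ for all $N$ and all $g:\Lambda_N\to\mathbb R$.
\end{itemize}
Both follow from the hypotheses of \cite{FGJS}. Their (H1) says that the initial empirical measure converges in probability to $\gamma(u)du$, which gives (A1) by bounded convergence. Their (H5) includes the bound $|\E[\bar\eta_0(x)\bar\eta_0(y)]|\le C/N$ for $x\ne y$, which gives (A2) with $K=\alpha^2+C$ by Cauchy--Schwarz.

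The limiting noise is described by the bilinear form
\begin{equation}\label{Q}
\cQ_s(f,g)=\int_0^12\chi_\alpha(\rho_s)f'g'\,du+\one_{\theta=1}\sum_j\lambda^jq\big(\rho^j,\rho_s(u^j)\big)f(u^j)g(u^j).
\end{equation}

\begin{theorem}[Non-equilibrium fluctuations]\label{main}
Let $\alpha\in\mathbb N$ and $\theta\in\mathbb R$, and assume (A1) and (A2). Then $(\mathbb Q_N)$ is tight. Under any limit point, $Y$ has continuous paths, $\E[Y_t(f)^2]\le K\|f\|_{L^2}^2$, and
\begin{equation}\label{mild}
Y_t(f)=Y_0(S_tf)+W_t(f),\qquad f\in\cS,\ t\in[0,T].
\end{equation}
Here $W$ is a centred Gaussian process, independent of $Y_0$, with
\begin{equation}\label{cov}
\E[W_t(f)W_s(g)]=\int_0^{s\wedge t}\cQ_v(S_{t-v}f,S_{s-v}g)\,dv .
\end{equation}
In particular, $\E[Y_0(f)W_t(g)]=0$ for all $f,g\in\cS$.
\end{theorem}

\begin{definition}
A continuous $\cS'$-valued process $Y$ solves the \emph{martingale problem on $\cS$} if, for all $f\in\cS$,
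\begin{equation}\label{MP}
M_t(f)=Y_t(f)-Y_0(f)-\int_0^tY_s(\alpha f'')\,ds\quad\text{and}\quad M_t(f)^2-\int_0^t\cQ_s(f,f)\,ds
\end{equation}
are martingales in the filtration of $Y$. The problem on $\cS_\flat$ is defined in the same way.
\end{definition}

This gives a meaning to the equation $\partial_tY=\alpha\Delta Y+\nabla(\sqrt{2\chi_\alpha(\rho_t)}\,\xi)$, where $\xi$ is space-time white noise, with an additional boundary noise when $\theta=1$.

\begin{theorem}[Ornstein--Uhlenbeck limit]\label{OU}
Assume (A1) and (A2).
\begin{enumerate}
\item Let $\theta\in\mathbb R$. If $Y_0^N$ converges in law in $\cS'$, then $Y^N$ converges in law to the unique solution of the martingale problem on $\cS$ with the limiting initial law. If that law is centred Gaussian with covariance $\sigma$, then $Y$ is Gaussian, and $\E[Y_t(f)Y_s(g)]$ is the sum of $\sigma(S_tf,S_sg)$ and \eqref{cov}.
\item Let $\theta<0$. If $Y_0^N$ converges in law in $\cS_\flat'$, then $Y^N$ converges in law in $D([0,T],\cS_\flat')$. The limit is the unique solution of the martingale problem on $\cS_\flat$, with the limiting initial law, such that
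\begin{itemize}
\item[(a)] $\E[Y_t(f)^2]\le C\|f\|_{L^2}^2$ for some $C$ and all $t\le T$, $f\in\cS_\flat$;
\item[(b)] $\lim_{\epsilon\to0}\E\big[\big(\int_0^tY_s(\iota^j_\epsilon)\,ds\big)^2\big]=0$ for all $t\le T$ and both $j$, where $\iota^\ell_\epsilon=\epsilon^{-1}\one_{(0,\epsilon]}$ and $\iota^r_\epsilon=\epsilon^{-1}\one_{[1-\epsilon,1)}$.
\end{itemize}
\end{enumerate}
\end{theorem}

Uniqueness is meant in law. Condition (b) makes sense because, under (a), $Y_t$ extends uniquely to a bounded linear map from $L^2[0,1]$ to $L^2(\mathbb P)$.

\begin{remark}[Comparison with the statements of \cite{FGJS}]\label{comp}
Two points in the August 2023 version need correction.

First, the variance displayed in their Theorem 2.3 lacks the gradient that appears in their Lemma 3.2 and Theorem 2.4. For $\theta=1$ its boundary terms are also misprinted. The form \eqref{Q} is the limit of the microscopic quadratic variation \eqref{Gamma}, which is the same as the one computed there. It agrees with their Lemma 3.2 once $\nabla\phi(u^j)^2$ is replaced by $\phi(u^j)^2$ in the boundary terms. This last change makes no difference if $\lambda^\ell=\lambda^r=1$.

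Second, $S_t$ does not preserve $\cS_\flat$: if $f\ge0$ and $f\neq0$, then $(S_tf)'(0)>0$ for $t>0$. For a field on $\cS_\flat$, the term $Y_0(S_tf)$ must therefore be read through the extension to $L^2[0,1]$. With this reading, Theorem \ref{main} also holds on $\cS_\flat$. Indeed, the restriction map $\cS'\to\cS_\flat'$ is continuous, so the restricted fields are tight and each of their limit points is the restriction of a limit point of $(\mathbb Q_N)$. By the variance bound, the $L^2$ extension recovers the unrestricted field.
\end{remark}

\section{Proof of Theorems \ref{main} and \ref{OU}}\label{s3}

Call a sequence of real processes \emph{$C$-tight} if it is tight in $D([0,T],\mathbb R)$ and its limit points are continuous. Sums of $C$-tight sequences are $C$-tight. Besides elementary stochastic calculus, we quote four general facts.
\begin{itemize}
\item \emph{Mitoma's criterion} \cite[Theorem 4.1]{Mit}. If $Y^N(f)$ is tight for each $f\in\cS$, then $Y^N$ is tight in $D([0,T],\cS')$.
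\item \emph{The Kolmogorov--Centsov criterion} \cite[Problem 2.4.11]{KS}. Continuous processes with $X_0^N=0$ and $\E[(X_t^N-X_s^N)^2]\lesssim|t-s|^{3/2}$ are $C$-tight.
\item \emph{The martingale central limit theorem} \cite[Theorem 7.1.4]{EK}. Let $M^N$ be martingales starting at $0$, with continuous predictable brackets and with jumps bounded by constants that tend to $0$. Suppose that $\langle M^N\rangle_t\to c(t)$ in probability for each $t$, with $c$ deterministic and continuous. Then $M^N$ converges in law to a continuous Gaussian martingale with bracket $c$.
\item \emph{Burkholder's inequality} \cite{LLP}. If $M$ is a martingale with $M_0=0$, then $\E[M_t^4]\lesssim\E[\langle M\rangle_t^2]+\E[\sup_{s\le t}|M_s-M_{s-}|^4]$.
\end{itemize}

\subsection{Dynkin's martingales}\label{dynkin}

Let $\mathcal D=\partial_t+N^2\mathcal L_N$. Dynkin's formula states that $F(t,\eta_t)-F(0,\eta_0)-\int_0^t\mathcal DF(s,\eta_s)\,ds$ is a martingale whenever $F$ is $C^1$ in time. The time derivative of its bracket is the sum, over all transitions, of the rate multiplied by the squared jump of $F$.

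For $g:\Lambda_N\to\mathbb R$ define
\[
A_Ng(x)=\alpha N^2\sum_{y\in\Lambda_N,\,|y-x|=1}(g(y)-g(x))-\alpha N\sum_j\kappa_N^j\one_{x=x^j}\,g(x).
\]
This operator is symmetric, with Dirichlet form
\[
\cE_N(g)=-\langle g,A_Ng\rangle_N=\alpha N\sum_{x=1}^{N-2}(g(x+1)-g(x))^2+\alpha\sum_j\kappa_N^jg(x^j)^2 .
\]
The rates give $N^2\mathcal L_N\eta(x)=A_N\eta(x)+\alpha N\sum_j\kappa_N^j\rho^j\one_{x=x^j}$. Taking expectations and subtracting, we get
\begin{equation}\label{linear}
\partial_t\rho_t^N(x)=A_N\rho_t^N(x)+\alpha N\sum_j\kappa_N^j\rho^j\one_{x=x^j},\qquad\mathcal D\bar\eta_t(x)=A_N\bar\eta_t(x).
\end{equation}
Hence $M_t^N(g)=Y_t^N(g)-Y_0^N(g)-\int_0^tY_s^N(A_Ng)\,ds$ is a martingale with bracket $\int_0^t\Gamma_s^N(g)\,ds$, where
\begin{equation}\label{Gamma}
\begin{split}
\Gamma_s^N(g)={}&N\sum_{x=1}^{N-2}q\big(\eta_s(x),\eta_s(x+1)\big)(g(x+1)-g(x))^2\\
&+\sum_j\kappa_N^j\,q\big(\rho^j,\eta_s(x^j)\big)g(x^j)^2\ \le\ \alpha\,\cE_N(g).
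\end{split}
\end{equation}

We discretize $f\in\cS$ by
\[
f_N(x)=f\Big(\frac{x-1}{N-2}\Big),
\]
so that $f_N(x^j)=f(u^j)$ exactly, and $f_N(x)=f(x/N)+O(1/N)$. Taylor's formula gives
\begin{equation}\label{taylor}
A_Nf_N(x)=\alpha f''(x/N)+N\sum_jb_N^j\one_{x=x^j}+O(1/N),
\end{equation}
with
\[
b_N^\ell=\alpha\big(f'(0)-\kappa_N^\ell f(0)\big)+O(1/N),\qquad b_N^r=-\alpha\big(f'(1)+\kappa_N^rf(1)\big)+O(1/N).
\]
If $\theta<1$, the terms containing $\kappa_N^j$ vanish, both here and in $\cE_N(f_N)$. If $\theta\ge1$, then $\kappa_N^j$ is bounded and $b_N^j\to0$ by \eqref{bc}. So for every $\theta$,
\begin{equation}\label{b}
\cE_N(f_N)=O(1),\qquad b_N^j=O(1),\qquad (b_N^j)^2\min\{1,N^{\theta-1}\}\to0 .
\end{equation}

Set $B_t^N(x)=\sqrt N\int_0^t\bar\eta_s(x)\,ds$. Since $|Y_t^N(g)|\le\alpha\sqrt N\max|g|$, formula \eqref{taylor} yields
\begin{equation}\label{dec}
Y_t^N(f)=Y_0^N(f)+M_t^N(f_N)+\int_0^tY_s^N(\alpha f'')\,ds+\sum_jb_N^jB_t^N(x^j)+O(N^{-1/2}).
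\end{equation}
The bound on the error is deterministic and uniform in $t\le T$.

\subsection{Tightness}

We check that each term of \eqref{dec} is $C$-tight. The initial term is bounded in $L^2$ by (A2).

\subsubsection{The sequence of martingales}

The jumps of $M^N(f_N)$ are $O(N^{-1/2})$. By the martingale central limit theorem, $C$-tightness follows from the next lemma.

\begin{lemma}\label{bracket}
For $f\in\cS$ and $t\le T$, we have $\langle M^N(f_N)\rangle_t\to\int_0^t\cQ_s(f,f)\,ds$ in $L^1(\mathbb P)$.
\end{lemma}

\begin{proof}
Up to $O(1/N)$, the bulk part of $\Gamma_s^N(f_N)$ is $N^{-1}\sum_xf'(x/N)^2q(\eta_s(x),\eta_s(x+1))$. Expand
\begin{align*}
q\big(\eta_s(x),\eta_s(x+1)\big)={}&q\big(\rho_s^N(x),\rho_s^N(x+1)\big)\\
&+(\alpha-2\rho_s^N(x+1))\,\bar\eta_s(x)+(\alpha-2\rho_s^N(x))\,\bar\eta_s(x+1)\\
&-2\bar\eta_s(x)\bar\eta_s(x+1),
\end{align*}
and integrate in time. By Lemma \ref{mean} and dominated convergence, the contribution of the first line tends to $\int_0^t\int_0^12\chi_\alpha(\rho_s)(f')^2\,du\,ds$. The second line contributes $N^{-1/2}\int_0^tY_s^N(g_s)\,ds$ with $g_s$ deterministic and bounded, which vanishes by Lemma \ref{var}. In the third line, replace $f'(x/N)^2$ by $h(x/N)h((x+1)/N)$ with $h\in C_c^\infty(0,1)$. The resulting term vanishes by Lemma \ref{tanaka}. The replacement costs at most $2\alpha^2T\|(f')^2-h^2\|_{L^1}+o(1)$, which can be made arbitrarily small.

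The boundary part is $\sum_j\kappa_N^jq(\rho^j,\eta_s(x^j))f(u^j)^2$. It is zero for $\theta<1$ and $O(N^{1-\theta})$ for $\theta>1$. For $\theta=1$ we have $\kappa^j_N=\lambda^j$, the function $q(\rho^j,\cdot)$ is affine, and
\[
\int_0^t\eta_s(x^j)\,ds=\int_0^t\rho_s^N(x^j)\,ds+N^{-1/2}B_t^N(x^j)\longrightarrow\int_0^t\rho_s(u^j)\,ds
\]
in $L^2(\mathbb P)$, by Lemmas \ref{site} and \ref{mean}.
\end{proof}

\subsubsection{The integral terms}

By Lemma \ref{var} and Cauchy--Schwarz, $\int_s^tY_v^N(\alpha f'')\,dv$ has second moment $O((t-s)^2)$. By Lemma \ref{site},
\[
\E\Big[\big(b_N^jB_t^N(x^j)-b_N^jB_s^N(x^j)\big)^2\Big]\lesssim(b_N^j)^2\,(t-s)\min\{\sqrt{t-s},N^{\theta-1}\}.
\]
In view of \eqref{b}, the Kolmogorov--Centsov criterion applies to both terms, and
\begin{equation}\label{vanish}
b_N^jB_t^N(x^j)\to0\quad\text{in }L^2(\mathbb P)\text{ for each }t.
\end{equation}

Thus $Y^N(f)$ is $C$-tight for every $f\in\cS$, and $(\mathbb Q_N)$ is tight by Mitoma's criterion. Letting $f$ range over a countable dense set shows that limit points have continuous paths.

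\subsection{Characterization of the limit points}\label{char}

Let $Y$ be the limit in law of a subsequence. Lemma \ref{var} and Fatou's lemma give $\E[Y_t(f)^2]\le K\|f\|_{L^2}^2$.

We first show that $Y$ solves the martingale problem. By \eqref{dec} and \eqref{vanish}, the finite-dimensional distributions of $(Y^N,M^N(f_N))$ converge to those of $(Y,M(f))$. By \eqref{Gamma} and \eqref{b}, the bracket of $M^N(f_N)$ is bounded by a constant, so $M_t^N(f_N)$ is bounded in $L^4$ by Burkholder's inequality. The martingales $M^N(f_N)$ and $M^N(f_N)^2-\langle M^N(f_N)\rangle$ are therefore uniformly integrable in $N$. Their increments over $[s,t]$ are orthogonal to every bounded continuous function of finitely many $Y_v^N(g)$ with $v\le s$ and $g\in\cS$. Passing to the limit with Lemma \ref{bracket}, we find that the processes \eqref{MP} are martingales.

Now let $Y$ be \emph{any} solution of the martingale problem on $\cS$, and define $W$ by \eqref{mild}. By polarization, $\langle M(f),M(g)\rangle_t=\int_0^t\cQ_s(f,g)\,ds$. For an eigenfunction we have
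\begin{equation}\label{sde}
Y_t(\psi_k)=Y_0(\psi_k)-\omega_k\int_0^tY_s(\psi_k)\,ds+M_t(\psi_k),
\end{equation}
and solving this linear equation gives
\begin{equation}\label{solved}
W_t(\psi_k)=\int_0^te^{-\omega_k(t-v)}\,dM_v(\psi_k).
\end{equation}
Any finite linear combination of the variables \eqref{solved} is the terminal value of a continuous martingale $X$ with $X_0=0$ and deterministic bracket. Since $\exp(iX+\langle X\rangle/2)$ is a bounded martingale, $\E[e^{iX_T}\mid Y_0]=e^{-\langle X\rangle_T/2}$. Hence the variables \eqref{solved} are jointly centred Gaussian and independent of $Y_0$. Their covariance is \eqref{cov} by It\^o's isometry. These properties extend to all $f\in\cS$, because eigenfunction expansions converge in $\cS$. This proves Theorem \ref{main}.\qed

\subsection{Proof of Theorem \ref{OU}}

We have just seen that the law of a solution on $\cS$ is determined by that of $Y_0$ through \eqref{mild} and \eqref{cov}. Together with tightness, this proves part 1.

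Let now $\theta<0$. By Remark \ref{comp} and Section \ref{char}, the fields restricted to $\cS_\flat$ are tight, and their limit points solve the martingale problem on $\cS_\flat$ and satisfy (a). It remains to prove (b) and uniqueness. Write $I_t(f)=\int_0^tY_s(f)\,ds$. Under (a), this is a bounded linear map from $L^2[0,1]$ to $L^2(\mathbb P)$.

\emph{Condition (b).} By Lemma \ref{site}, the variable $\int_0^tY_s^N(\iota_\epsilon^\ell)\,ds=(\epsilon N)^{-1}\sum_{x\le\epsilon N}B_t^N(x)$ has second moment at most $C(N^{\theta-1}+\epsilon)$. Lemma \ref{var} and Fatou's lemma then give, for $h\in\cS_\flat$,
\[
\E[I_t(h)^2]\le C\big(\epsilon+\|h-\iota_\epsilon^\ell\|_{L^2}^2\big),
\]
with $C$ independent of $h$ and $\epsilon$. Letting $h\to\iota_\epsilon^\ell$ in $L^2$ proves (b) at the left endpoint. The right endpoint is symmetric.

\emph{Uniqueness.} As in the equilibrium case \cite{BGJS}, we use (b) to enlarge the class of test functions. Let $Y$ be a solution on $\cS_\flat$ that satisfies (a) and (b). By (a), the map $f\mapsto M_t(f)=Y_t(f)-Y_0(f)-\alpha I_t(f'')$ is bounded from the Sobolev space $H^2(0,1)$ to $L^2(\mathbb P)$. For small $\epsilon$, define $\zeta_\epsilon$ by
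\[
\zeta_\epsilon(0)=0,\qquad\zeta_\epsilon'(u)=2\Big(1-\frac u\epsilon\Big)^+-\Big(1-\frac u{2\epsilon}\Big)^+ .
\]
This function is supported in $[0,2\epsilon]$ and tends to $0$ in $H^1$. Moreover $\zeta_\epsilon'(0)=1$ and $\zeta_\epsilon''=\iota_{2\epsilon}^\ell-2\iota_\epsilon^\ell$. By (a) and (b), $M_t(\zeta_\epsilon)\to0$ in $L^2(\mathbb P)$, and the same holds for $\zeta_\epsilon(1-\cdot)$.

For $f\in\cS$, the function $f-f'(0)\zeta_\epsilon+f'(1)\zeta_\epsilon(1-\cdot)$ and its derivative vanish at both endpoints. It is therefore within $\epsilon$, in $H^2$, of some $f^\epsilon\in C_c^\infty(0,1)\subset\cS_\flat$. Then $f^\epsilon\to f$ in $H^1$, and $M_t(f^\epsilon)\to M_t(f)$ in $L^2(\mathbb P)$ for every $t$. So the processes \eqref{MP} are martingales for every $f\in\cS$, and $M(f)$ has a continuous version by Doob's inequality.

Equation \eqref{sde} now holds in $L^2(\mathbb P)$. By Gronwall's lemma it has only one bounded solution, so \eqref{solved} holds too. As in Section \ref{char}, the law of $Y_0$ determines the joint law of all the $Y_t(\psi_k)$. By (a), it determines the law of $Y$.\qed

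\section{Auxiliary estimates}\label{s4}

We now state and prove the four estimates used above. Their proofs rely only on (A1), (A2) and Section \ref{dynkin}.

\begin{lemma}\label{var}
For all $t\ge0$ and $g:\Lambda_N\to\mathbb R$, we have $\E[Y_t^N(g)^2]\le K\|g\|_N^2$.
\end{lemma}

\begin{lemma}\label{site}
For $x\in\Lambda_N$, $j\in\{\ell,r\}$ and $0\le s<t\le T$,
\[
\E\big[(B_t^N(x)-B_s^N(x))^2\big]\lesssim(t-s)\min\Big\{\sqrt{t-s},\ N^{\theta-1}+\frac{|x-x^j|}N\Big\}.
\]
\end{lemma}

\begin{lemma}\label{tanaka}
Let $h\in C_c^\infty(0,1)$ and write $h_x=h(x/N)$. For $t\le T$,
\[
\E\Big[\Big(\int_0^t\frac1N\sum_{x=1}^{N-2}h_xh_{x+1}\,\bar\eta_s(x)\bar\eta_s(x+1)\,ds\Big)^2\Big]\lesssim\frac1N .
\]
\end{lemma}

\begin{lemma}\label{mean}
For each $t\in(0,T]$, we have $\max_{x\in\Lambda_N}|\rho_t^N(x)-\rho_t(x/N)|\to0$.
\end{lemma}

We shall use three inequalities, valid for every $g:\Lambda_N\to\mathbb R$:
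\begin{gather}
(g(x)-g(y))^2\le\frac{|x-y|}N\,\cE_N(g),\qquad g(x^j)^2\le\frac{\cE_N(g)}{\kappa_N^j},\label{sob1}\\
g(x)^2\le2\|g\|_N^2+2\|g\|_N\,\cE_N(g)^{1/2}.\label{sob2}
\end{gather}
The first is Cauchy--Schwarz, and the second is immediate from the definition of $\cE_N$. For the third, average the bound $g(x)^2\le g(y)^2+\sum_z|g(z+1)^2-g(z)^2|$ over $y$ and apply Cauchy--Schwarz to the sum.

\subsection{Proof of Lemma \ref{var}}

Let $g_s=e^{(t-s)A_N}g$ for $s\le t$. By \eqref{linear}, $Y_s^N(g_s)$ is a martingale, and its bracket at time $t$ is $\int_0^t\Gamma_s^N(g_s)\,ds$. Since $\frac d{ds}\|g_s\|_N^2=2\cE_N(g_s)$, assumption (A2) and \eqref{Gamma} give
\[
\E[Y_t^N(g)^2]\le K\|g_0\|_N^2+\alpha\int_0^t\cE_N(g_s)\,ds=K\|g_0\|_N^2+\frac\alpha2\big(\|g\|_N^2-\|g_0\|_N^2\big).
\]
This is at most $K\|g\|_N^2$, because $K\ge\alpha/2$ and $\|g_0\|_N\le\|g\|_N$.\qed

\subsection{Proof of Lemma \ref{site}}

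Put $\tau=t-s$ and let $g$ solve $(\tau^{-1}-A_N)g=N\one_{\{x\}}$. Pairing this equation with $g$ gives
\[
R:=\tau^{-1}\|g\|_N^2+\cE_N(g)=g(x).
\]
Since $Y_v^N(N\one_{\{x\}})=\sqrt N\bar\eta_v(x)$, the definition of $M^N(g)$ yields
\[
B_t^N(x)-B_s^N(x)=\frac1\tau\int_s^tY_v^N(g)\,dv-Y_t^N(g)+Y_s^N(g)+M_t^N(g)-M_s^N(g).
\]
By Lemma \ref{var} and \eqref{Gamma}, the second moment of the right-hand side is at most a constant times $\|g\|_N^2+\tau\cE_N(g)=\tau R$. As $R^2=g(x)^2$, inequalities \eqref{sob2} and \eqref{sob1} give respectively
\[
R^2\le2(\tau+\sqrt\tau)R\qquad\text{and}\qquad R^2\le2\Big(\frac1{\kappa_N^j}+\frac{|x-x^j|}N\Big)R .
\]
Dividing by $R>0$ finishes the proof.\qed

\subsection{Proof of Lemma \ref{tanaka}}

For a deterministic kernel $H$ on $\Lambda_N^2$, let
\[
Z_s(H)=\frac1{N^2}\sum_{x,y}H(x,y)\bar\eta_s(x)\bar\eta_s(y)=N^{-3/2}\sum_x\bar\eta_s(x)\,Y_s^N\big(H(x,\cdot)\big).
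\]
Since $|\bar\eta_s(x)|\le\alpha$, Lemma \ref{var} and the triangle inequality in $L^2(\mathbb P)$ give
\begin{equation}\label{Z}
\E[Z_s(H)^2]\le\alpha^2K\,N^{-1}\max|H|^2 .
\end{equation}
We apply Dynkin's formula to $Z_s(G)$, where
\[
G(x,y)=h_xh_y\,\frac{(y-x-1)^+}N .
\]
We may take $N$ so large that $h_x=0$ for $x\le2$ and for $x\ge N-2$. Then the reservoirs do not change $Z_s(G)$, and $A_N$ acts on each variable of $G$ as $\alpha N^2$ times the usual second difference.

\emph{The drift.} The kernel $G$ vanishes unless $y\ge x+2$. For such a pair no transition changes both $\eta(x)$ and $\eta(y)$, so $\mathcal D$ obeys the Leibniz rule on $\bar\eta_s(x)\bar\eta_s(y)$. By \eqref{linear} and the symmetry of $A_N$,
\[
\mathcal DZ_s(G)=Z_s\big(A_N^{(x)}G+A_N^{(y)}G\big),
\]
where the superscript indicates the variable on which $A_N$ acts. In either variable, the factor $(y-x-1)^+/N$ is bounded by $1$, has first differences bounded by $1/N$, and has second difference $N^{-1}\one_{y=x+1}$. The first and second differences of $h_x$ are $O(N^{-1})$ and $O(N^{-2})$. The discrete product rule therefore gives
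\[
\big(A_N^{(x)}G+A_N^{(y)}G\big)(x,y)=2\alpha N\,h_xh_y\one_{y=x+1}+H(x,y),\qquad\max|H|=O(1).
\]
Writing $\mathcal M$ for the Dynkin martingale of $Z(G)$, we obtain
\[
2\alpha\int_0^t\frac1N\sum_xh_xh_{x+1}\bar\eta_s(x)\bar\eta_s(x+1)\,ds=Z_t(G)-Z_0(G)-\int_0^tZ_s(H)\,ds-\mathcal M_t .
\]
By \eqref{Z}, the first three terms on the right have second moment $O(1/N)$.

\emph{The martingale.} The first differences of $G$ are $O(1/N)$, so a nearest-neighbour jump changes $Z_s(G)$ by $N^{-2}\cdot N\cdot O(1/N)=O(N^{-2})$. The total rate of these jumps is at most $\alpha^2N^3$. Hence $\E[\mathcal M_t^2]\lesssim N^3N^{-4}=1/N$.\qed

\subsection{Proof of Lemma \ref{mean}}

Substitution shows that
\[
m_N(x)=\rho^\ell+(\rho^r-\rho^\ell)\,\frac{1/\kappa_N^\ell+(x-1)/N}{1/\kappa_N^\ell+(N-2)/N+1/\kappa_N^r}
\]
is a stationary solution of the first equation in \eqref{linear}. In each of the three regimes, $\max_x|m_N(x)-m(x/N)|\to0$, with a suitable constant $m$ when $\theta>1$.

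Let $w_t=\rho_t^N-m_N=e^{tA_N}w_0$. Then $|w_t|\le\alpha$, and $\cE_N(w_t)\le\|w_0\|_N^2/t\le\alpha^2/t$ by the spectral theorem. By \eqref{sob1},
\begin{equation}\label{w}
(w_t(x)-w_t(y))^2\lesssim\frac{|x-y|}{Nt},\qquad w_t(x^j)^2\lesssim\frac{\min\{1,N^{\theta-1}\}}t .
\end{equation}
For fixed $t>0$, the first bound and the Arzel\`a--Ascoli theorem show that the linear interpolations of $x/N\mapsto w_t(x)$, extended by constants near the endpoints, are relatively compact in $C[0,1]$.

To identify the limit, let $\psi$ be an eigenfunction with $A\psi=-\omega\psi$, and let $\psi_N(x)=\psi\big(\frac{x-1}{N-2}\big)$ be its discretization. By \eqref{taylor},
\[
\frac d{ds}\langle w_s,\psi_N\rangle_N=\langle w_s,A_N\psi_N\rangle_N=-\omega\langle w_s,\psi_N\rangle_N+\sum_jb_N^jw_s(x^j)+O(1/N).
\]
By \eqref{b} and \eqref{w}, the last two terms tend to $0$ in $L^1(0,T)$. With (A1), this gives
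\[
\langle w_t,\psi_N\rangle_N\longrightarrow e^{-\omega t}\int_0^1(\gamma-m)\psi\,du=\int_0^1(\rho_t-m)\psi\,du .
\]
The eigenfunctions form a basis, so every uniform limit point of $w_t$ equals $\rho_t-m$.\qed

\end{document}
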